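\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\HS}{\mathrm{HS}}

\allowdisplaybreaks

\title[Regularised relative entropy of entanglement of Werner states]{The regularised relative entropy of entanglement of Werner states}
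\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the regularised relative entropy of entanglement, with respect to separable states, of every Werner state in every dimension. The corresponding problem for states with positive partial transpose was solved by Audenaert et al.\ \cite{AEJPVD} in 2001. For separable states, the value was known in the range where their result gives additivity and, by recent work of Guo--Yao--Zhou \cite{GYZ}, at the antisymmetric state. Our result extends to all orthogonally invariant states, for which the answer is the convex envelope of the single-copy value and half the mutual information. It also gives the error exponent and the second-order expansion for testing a Werner state against all separable states.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mfH$ be a tensor product of finite-dimensional Hilbert spaces, one for each of several parties, and let $\Sep$ be the convex hull of the product states. On $\mfH^{\otimes n}$, each party holds all $n$ copies of its own factor. The \textit{relative entropy of entanglement} \cite{VPRK} of a state $\rho$ and its regularisation are
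\begin{equation*}
E_R(\rho) \coloneqq \min_{\sigma\in\Sep}D(\rho\Vert\sigma), \qquad E_R^\infty(\rho) \coloneqq \lim_{n\to\infty}\frac1nE_R(\rho^{\otimes n}),
\end{equation*}
where $D(\rho\Vert\sigma) = \Tr\rho(\log\rho-\log\sigma)$ and logarithms are natural. By the generalised quantum Stein lemma \cite{BP,HY,Lami}, $E_R^\infty(\rho)$ is the optimal exponent for distinguishing copies of $\rho$ from separable states. It is hard to evaluate because the competing states may be entangled across the copies within each laboratory.

The standard test case is the family of \textit{Werner states} \cite{Werner} on $\C^d\otimes\C^d$,
\begin{equation*}
\rho_p \coloneqq p\,\frac{P_-}{\Tr P_-} + (1-p)\,\frac{P_+}{\Tr P_+}, \qquad 0\leq p\leq1,
\end{equation*}
where $P_\pm = (\one\pm F)/2$ and $F$ exchanges the two factors. For numbers $p,u\in[0,1]$, we write $D(p\Vert u)$ for the relative entropy of $(p,1-p)$ with respect to $(u,1-u)$. The state $\rho_p$ is separable for $p\leq1/2$, and $E_R(\rho_p) = D(p\Vert1/2)$ otherwise. Vollbrecht--Werner \cite{VW} found that $E_R(\rho_1^{\otimes2})<2E_R(\rho_1)$ for $d\geq3$. This was the first example for which the regularisation matters.

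Shortly afterwards, Audenaert--Eisert--Jan\'e--Plenio--Virmani--De Moor \cite{AEJPVD} computed the regularisation with $\Sep$ replaced by the larger set of states with positive partial transpose (PPT). It equals $E_R(\rho_p)$ for $p\leq1/2+1/d$, which settles the separable problem in that range. For larger $p$, their value gives the lower bound
\begin{equation}
\label{eq:ppt}
E_R^\infty(\rho_p) \geq p\log\frac{d+2}{d} + (1-p)\log\frac{d-2}{d}.
\end{equation}
The PPT computation was extended to orthogonally invariant states in \cite{ADVW} and recently to larger families in \cite{BKKBW}. It cannot answer the separable question in general: the right-hand side of \eqref{eq:ppt} vanishes as $d\to\infty$, whereas Christandl--Schuch--Winter \cite{CSW} proved that $E_R^\infty(\rho_1)\geq\frac12\log\frac43$ for all $d$.

The exact value at $p=1$, asked for by Zhu--Chen--Hayashi \cite{ZCH}, was obtained very recently by Guo--Yao--Zhou \cite{GYZ}. They deduce it from a multiplicativity theorem for the support function
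\begin{equation*}
h(M) \coloneqq \max_{\sigma\in\Sep}\Tr(M\sigma),
\end{equation*}
which we recall as Theorem~\ref{th:gyz}. According to \cite[Section~1.5]{GYZ}, that theorem was found independently by Nilsson, and was used by Yang in work that evaluates a different measure, the conditional entanglement of mutual information, on an interval of Werner states. To our knowledge, $E_R^\infty(\rho_p)$ has not been determined for $1/2+1/d<p<1$.

Our main result covers the whole family. Let $\Pi_{n,k}$ be the projection onto the subspace of $(\C^d\otimes\C^d)^{\otimes n}$ on which exactly $k$ of the $n$ pairs are antisymmetric.

\begin{theorem}
\label{th:werner}
Let $d\geq3$, set $p_1 \coloneqq \frac{d+2}{2d}$ and $p_2 \coloneqq \frac{(d-1)(d+2)^2}{2d^3}$, and define
\begin{equation}
\label{eq:formula}
E_d(p) \coloneqq
\begin{cases}
0 & \text{if } 0\leq p\leq\frac12,\\[2pt]
D\big(p\big\Vert\frac12\big) & \text{if } \frac12\leq p\leq p_1,\\[2pt]
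p\log\frac{d+2}{d} + (1-p)\log\frac{d-2}{d} & \text{if } p_1\leq p\leq p_2,\\[2pt]
\frac12D\big(p\big\Vert\frac{d-1}{2d}\big) & \text{if } p_2\leq p\leq1.
\end{cases}
\end{equation}
Then $E_R^\infty(\rho_p) = E_d(p)$. More precisely, there is a constant $C$ depending only on $d$ such that, for all $n\geq1$, $0\leq p\leq1$ and $0\leq k\leq n$,
\begin{gather}
\label{eq:finite_n}
nE_d(p) \leq E_R(\rho_p^{\otimes n}) \leq nE_d(p) + C\log(n+1),\\
\label{eq:werner_types}
(n+1)^{-C}e^{-nE_d(k/n)} \leq h(\Pi_{n,k}) \leq e^{-nE_d(k/n)}.
\end{gather}
If $p_1<p<1$, then the first inequality in \eqref{eq:finite_n} is strict for every $n$.
\end{theorem}

Thus the separable and PPT regularisations agree exactly when $p\leq p_2$, and beyond that point $E_R^\infty(\rho_p)$ is half the mutual information of $\rho_p$. As $d\to\infty$ at fixed $p>1/2$, regularisation halves the relative entropy of entanglement. The last assertion of the theorem distinguishes the new range from the known ones. One copy attains the limit for $p\leq p_1$ and two copies attain it for $p=1$, but no finite number of copies does so in between.

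The function $E_d$ is a convex envelope, and in this form the result holds for a larger family. A state on $\C^d\otimes\C^d$ is \textit{orthogonally invariant} if it commutes with $O\otimes O$ for every real orthogonal matrix $O$. For such states, $E_R$ is known in closed form \cite{VW}, and the mutual information is $I(\rho) = D(\rho\Vert\one/d^2)$. The following is the separable counterpart of the computation in \cite{ADVW}.

\begin{theorem}
\label{th:orthogonal}
Let $d\geq2$ and let $\rho$ be orthogonally invariant. Then
\begin{equation}
\label{eq:envelope}
E_R^\infty(\rho) = \min\Big\{\theta E_R(\rho') + \frac{1-\theta}{2}I(\rho'')\Big\},
\end{equation}
where the minimum runs over $\theta\in[0,1]$ and orthogonally invariant states $\rho',\rho''$ such that $\rho = \theta\rho'+(1-\theta)\rho''$.
\end{theorem}

The proofs have two steps. Guo--Yao--Zhou derived from their theorem a variational lower bound on $E_R^\infty$. We first show that this bound is attained for all states fixed by a real commutative twirl, for any number of parties (Proposition~\ref{prop:reduction}). The resulting formula still contains a nonconvex optimisation over separable states of two copies. We then solve that problem exactly under orthogonal symmetry (Proposition~\ref{prop:main}).

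Since \eqref{eq:werner_types} is sharp up to polynomial factors, it gives more than the Stein exponent. Let
\begin{equation*}
\beta_n(\varepsilon) \coloneqq \min\big\{h(T) : 0\leq T\leq\one,\ \Tr(T\rho_p^{\otimes n})\geq1-\varepsilon\big\}
\end{equation*}
be the least worst-case probability of accepting a separable state, among tests that reject $\rho_p^{\otimes n}$ with probability at most $\varepsilon$. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}
\label{cor:testing}
Let $d\geq3$ and $1/2<p<1$. For fixed $\varepsilon\in(0,1)$,
\begin{equation}
\label{eq:second_order}
-\log\beta_n(\varepsilon) = nE_d(p) + \sqrt{np(1-p)}\,E_d'(p)\,\Phi^{-1}(\varepsilon) + \mathcal{O}(\log n).
\end{equation}
Moreover, if $1/2<p_*<p$ and $r = D(p_*\Vert p)$, then
\begin{equation}
\label{eq:hoeffding}
\lim_{n\to\infty}-\frac1n\log\beta_n(e^{-nr}) = E_d(p_*).
\end{equation}
\end{corollary}

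\begin{proof}
By \eqref{eq:formula}, $E_d$ is nondecreasing and has a locally Lipschitz derivative on $(0,1)$. Let $\Pi_{\leq k} = \sum_{j\leq k}\Pi_{n,j}$ and $B_k = \Tr(\Pi_{\leq k}\rho_p^{\otimes n})$, so that $B_k$ is the binomial distribution function. The test $\one-\Pi_{\leq k-1}$ and \eqref{eq:werner_types} give
\begin{equation}
\label{eq:test_upper}
\beta_n(\varepsilon) \leq (n+1)e^{-nE_d(k/n)} \qquad\text{if } B_{k-1}\leq\varepsilon.
\end{equation}

For the converse, take the uniform mixture over $j$ of separable states attaining $h(\Pi_{n,j})$. Average it over $U\otimes U$ on each copy and over permutations of the copies. The resulting separable state $\sigma$ is, like $\rho_p^{\otimes n}$, a scalar on the range of each $\Pi_{n,j}$. For $j\leq k$ we have $\Tr(\Pi_{n,j}\rho_p^{\otimes n})\leq B_k$, so \eqref{eq:werner_types} implies
\begin{equation*}
\sigma \geq (n+1)^{-C-1}e^{-nE_d(k/n)}B_k^{-1}\,\Pi_{\leq k}\rho_p^{\otimes n}.
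\end{equation*}
An admissible test satisfies $\Tr(T\Pi_{\leq k}\rho_p^{\otimes n})\geq B_k-\varepsilon$. Hence
\begin{equation}
\label{eq:test_lower}
\beta_n(\varepsilon) \geq (n+1)^{-C-1}(1-\varepsilon/B_k)\,e^{-nE_d(k/n)}.
\end{equation}

By the Berry--Esseen theorem, each of the conditions $B_{k-1}\leq\varepsilon$ and $B_k\geq\varepsilon+n^{-1/2}$ holds for some $k = np+\sqrt{np(1-p)}\,\Phi^{-1}(\varepsilon)+\mathcal{O}(1)$. Expanding $E_d$ around $p$ in \eqref{eq:test_upper} and \eqref{eq:test_lower} proves \eqref{eq:second_order}. For \eqref{eq:hoeffding}, fix a small $\eta>0$. By Cram\'er's theorem, for large $n$ we have $B_{k-1}\leq e^{-nr}$ at $k=\lfloor n(p_*-\eta)\rfloor$, and $B_k\geq2e^{-nr}$ at $k=\lceil n(p_*+\eta)\rceil$. We insert these values and let $n\to\infty$, then $\eta\to0$.
\end{proof}

\section{Notation and preliminaries}

\subsection{The separable support function}

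We fix an orthonormal basis for each party. Transposes $X^T$ and complex conjugates $\overline X$ refer to these bases, and $X$ is \textit{real} if $\overline X=X$. We use the following result without proof.

\begin{theorem}[Guo--Yao--Zhou {\cite[Theorem~1]{GYZ}}]
\label{th:gyz}
Let $M_1,\dots,M_n$ be nonnegative operators shared by the same parties, and let $M=M_1\otimes\dots\otimes M_n$. Then
\begin{equation*}
h(M)^2 \leq h(M\otimes\overline M) = \prod_{j=1}^nh(M_j\otimes\overline{M_j}).
\end{equation*}
\end{theorem}

For real $M\geq0$, set $g(M)\coloneqq h(M\otimes M)^{1/2}$. For real $M,M'\geq0$, Theorem~\ref{th:gyz} then gives
\begin{equation}
\label{eq:gyz_real}
h(M^{\otimes n}) \leq g(M)^n \qquad\text{and}\qquad g(M\otimes M') = g(M)g(M').
\end{equation}
The next lemma expresses $g$ on a single copy. Its proof is the polar decomposition argument of \cite[Section~2.1]{GYZ}.

\begin{lemma}
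\label{lemma:polar}
For real $M\geq0$,
\begin{equation*}
g(M)^2 = \max_K\Tr(MKMK) = \max_K\Vert K^{1/2}MK^{1/2}\Vert_\HS^2,
\end{equation*}
where $K$ runs over tensor products of nonnegative matrices of Hilbert--Schmidt norm one, with one factor for each party. In particular, $g$ is convex.
\end{lemma}

\begin{proof}
Identify $\mfH\otimes\mfH$ with the matrices on $\mfH$. Product unit vectors become tensor products $K$ of arbitrary matrices of Hilbert--Schmidt norm one, and $M\otimes M$ acts by $K\mapsto MKM^T=MKM$. Thus $g(M)^2$ is the maximum of $\Tr(K^*MKM)$ over such $K$. Writing $K=|K^*|^{1/2}U|K|^{1/2}$ with $U$ unitary, we obtain from the Cauchy--Schwarz inequality that
\begin{align*}
\Tr(K^*MKM) &= \Tr\big(U^*\,|K^*|^{1/2}M|K^*|^{1/2}\,U\,|K|^{1/2}M|K|^{1/2}\big)\\
&\leq \big\Vert|K^*|^{1/2}M|K^*|^{1/2}\big\Vert_\HS\,\big\Vert|K|^{1/2}M|K|^{1/2}\big\Vert_\HS.
\end{align*}
Both $|K|$ and $|K^*|$ are of the form required in the statement.
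\end{proof}

\subsection{Twirling}

We call nonzero, mutually orthogonal projections $P_1,\dots,P_N$ on $\mfH$ a \textit{real twirling family} if they are real, they sum to $\one$, and the map
\begin{equation*}
\cT(X) \coloneqq \sum_{i=1}^N\Tr(P_iX)\frac{P_i}{\Tr P_i}
\end{equation*}
is an average of conjugations by product unitaries. The pair $(P_-,P_+)$ is an example, with the unitaries $U\otimes U$. Let $\Omega=\sum_je_j\otimes e_j$ and $\hF=|\Omega\rangle\langle\Omega|$. Averaging over $O\otimes O$ gives the family
\begin{equation}
\label{eq:oo_family}
P_-,\qquad P_+-\hF/d,\qquad \hF/d,
\end{equation}
see \cite{VW}. Other examples are the Bell basis of several pairs of qubits and the graph-state basis of any graph.

Fix such a family and let $[N]=\{1,\dots,N\}$. For a word $\bfi\in[N]^n$ and a probability distribution $\pi$ on $[N]^n$, put
\begin{equation*}
P_\bfi \coloneqq P_{i_1}\otimes\dots\otimes P_{i_n}, \qquad \rho_\pi \coloneqq \sum_\bfi\pi(\bfi)\frac{P_\bfi}{\Tr P_\bfi}.
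\end{equation*}
Let $\cS_n$ be the set of distributions $\mu(\bfi)=\Tr(P_\bfi\sigma)$, with $\sigma$ separable on $\mfH^{\otimes n}$. These sets are compact and convex. They are stable under permutations of the copies, tensor products and taking marginals. The maximally mixed state gives the strictly positive distribution $\bfu\in\cS_1$, where $u_i=\Tr P_i/\dim\mfH$.

The channel $\cT^{\otimes n}$ preserves separability, fixes $\rho_\pi$ and maps $\sigma$ to $\rho_\mu$. As in \cite{VW}, the data processing inequality therefore yields
\begin{equation}
\label{eq:classical}
E_R(\rho_\pi) = \min_{\mu\in\cS_n}D(\pi\Vert\mu).
\end{equation}

\subsection{Types and convex duality}

For probability distributions $\pi,\mu$ and a positive function $f$ on a finite set, the Gibbs variational principle states that
\begin{equation}
\label{eq:gibbs}
D(\pi\Vert\mu) \geq \sum\pi\log f - \log\sum\mu f,
\end{equation}
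with equality if and only if $\pi$ is proportional to $\mu f$.

For a function $J$ on the probability vectors in $\R^N$, let $J^*(\lambda)=\sup_\bfp\{\lambda\cdot\bfp-J(\bfp)\}$ for $\lambda\in\R^N$. If $J$ is finite, convex and lower semicontinuous, then the Fenchel--Moreau theorem \cite{Rockafellar} gives
\begin{equation}
\label{eq:fenchel}
J(\bfp) = \sup_{\lambda\in\R^N}\{\lambda\cdot\bfp-J^*(\lambda)\}.
\end{equation}

A \textit{type} of length $n$ is a vector $\bfk$ of $N$ nonnegative integers with sum $n$. We denote by $T_\bfk\subset[N]^n$ the set of words in which each letter $i$ occurs $k_i$ times, and we set $\Pi_\bfk=\sum_{\bfi\in T_\bfk}P_\bfi$. There are at most $(n+1)^N$ types, and
\begin{equation}
\label{eq:type_size}
(n+1)^{-N}e^{nH(\bfk/n)} \leq |T_\bfk| \leq e^{nH(\bfk/n)},
\end{equation}
where $H$ is the Shannon entropy \cite[Chapter~11]{CT}. We need two further elementary facts, which are proved in Appendix~\ref{appendix}.

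\begin{lemma}
\label{lemma:pairs}
Let $\bfk$ be a type of length $n\geq1$. Let $\pi$ and $\mu$ be distributions on $[N]^2$, where $\pi$ is symmetric with marginal $\bfk/n$. Then there is an integer $0\leq\ell\leq n/2$ such that
\begin{equation*}
\big(\mu^{\otimes\ell}\otimes\bfu^{\otimes(n-2\ell)}\big)(T_\bfk) \geq (n+1)^{-C}e^{-\frac n2D(\pi\Vert\mu)},
\end{equation*}
where $C$ depends only on $N$ and $\min_iu_i$.
\end{lemma}

\begin{lemma}
\label{lemma:antisymmetric}
For any square matrices $X,Y$ of the same size,
\begin{equation*}
\Vert XY^T-YX^T\Vert_\HS^2 \leq 2\Vert X\Vert_\HS^2\Vert Y\Vert_\HS^2 - 2|\Tr(X^*Y)|^2.
\end{equation*}
\end{lemma}

\section{Reduction to two copies and main estimate}

\subsection{Rewriting of the regularised relative entropy}

Given a real twirling family and a probability vector $\bfp$, define
\begin{equation}
\label{eq:def_E}
\cE(\bfp) \coloneqq \sup\Big\{\sum_ip_i\log m_i-\log g(M) \;:\; M=\sum_im_iP_i,\ m_1,\dots,m_N>0\Big\}.
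\end{equation}
This is the lower bound on $E_R^\infty(\rho_\bfp)$ from \cite[Section~1.3]{GYZ}, restricted to invariant operators $M$. We show that it is attained.

\begin{proposition}
\label{prop:reduction}
For every real twirling family and every probability vector $\bfp$,
\begin{equation}
\label{eq:reduction}
E_R^\infty(\rho_\bfp) = \cE(\bfp) = \frac12\min_\omega E_R(\omega),
\end{equation}
where $\omega$ runs over the states on $\mfH\otimes\mfH$ whose two marginals equal $\rho_\bfp$. There is a constant $C$, depending only on the family, such that
\begin{gather}
\label{eq:general_finite_n}
n\cE(\bfp) \leq E_R(\rho_\bfp^{\otimes n}) \leq n\cE(\bfp)+C\log(n+1),\\
\label{eq:general_types}
(n+1)^{-C}e^{-n\cE(\bfk/n)} \leq h(\Pi_\bfk) \leq e^{-n\cE(\bfk/n)}
\end{gather}
for all $n\geq1$ and all types $\bfk$ of length $n$.
\end{proposition}

The states $\omega$ in \eqref{eq:reduction} are the broadcast copies studied in \cite{PCMH}. They appear because, after averaging over permutations, a separable state only has to produce the correct frequency of each letter. Correlations inside a pair of copies are then allowed.

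\begin{proof}
We start with the second equality in \eqref{eq:reduction}. Denote its right-hand side by $J(\bfp)$. Applying $\cT^{\otimes2}$ to $\omega$ and averaging over the exchange of the two copies preserves the marginals and does not increase $E_R$. By \eqref{eq:classical}, it follows that
\begin{equation}
\label{eq:J}
J(\bfp) = \frac12\min\big\{D(\pi\Vert\mu) : \mu\in\cS_2,\ \pi\text{ symmetric with marginal }\bfp\big\}.
\end{equation}
The function $J$ is finite because $\bfu^{\otimes2}\in\cS_2$. It is convex and lower semicontinuous because $D$ is jointly so and $(\pi,\mu)$ ranges over a compact convex set. By convexity of $D$, we may also restrict \eqref{eq:J} to symmetric $\mu$. With $m_i=e^{\lambda_i}$ and $M=\sum_im_iP_i$, we obtain
\begin{align*}
J^*(\lambda) &= \frac12\max_{\mu,\pi}\Big\{\sum_{i,j}\pi(i,j)\log(m_im_j)-D(\pi\Vert\mu)\Big\}\\
&= \frac12\log\max_{\mu\in\cS_2}\sum_{i,j}\mu(i,j)m_im_j = \log g(M).
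\end{align*}
Here we used \eqref{eq:gibbs}, whose optimiser $\pi$ is symmetric when $\mu$ is. Now \eqref{eq:fenchel} gives $J=\cE$.

We turn to \eqref{eq:general_types}. For $M$ as in \eqref{eq:def_E}, we have $\big(\prod_im_i^{k_i}\big)\Pi_\bfk\leq M^{\otimes n}$. Hence \eqref{eq:gyz_real} gives $h(\Pi_\bfk)\leq g(M)^n\prod_im_i^{-k_i}$, and optimising over $M$ proves the upper bound. For the lower bound, apply Lemma~\ref{lemma:pairs} to a minimiser $(\pi,\mu)$ of \eqref{eq:J} at $\bfp=\bfk/n$. The distribution in that lemma belongs to $\cS_n$, and $\frac12D(\pi\Vert\mu)=\cE(\bfk/n)$.

It remains to prove \eqref{eq:general_finite_n}, which implies the first equality in \eqref{eq:reduction}. For $\mu\in\cS_n$ and $f(\bfi)=m_{i_1}\cdots m_{i_n}$, we have $\sum\mu f\leq h(M^{\otimes n})\leq g(M)^n$. Therefore, by \eqref{eq:gibbs},
\begin{equation}
\label{eq:lower_chain}
D(\bfp^{\otimes n}\Vert\mu) \geq n\sum_ip_i\log m_i-\log\sum\mu f \geq n\Big(\sum_ip_i\log m_i-\log g(M)\Big).
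\end{equation}
Together with \eqref{eq:classical}, this is the lower bound.

For the upper bound, we first note that $\cE+H$ is concave. Indeed, $g$ is homogeneous of degree one and $-\log g=\sup_{c>0}\{\log c-cg+1\}$, so that
\begin{equation*}
\cE(\bfp)+H(\bfp) = \sup_{m_1,\dots,m_N>0}\Big\{\sum_ip_i\log\frac{m_i}{p_i}-g(M)+1\Big\}.
\end{equation*}
By Lemma~\ref{lemma:polar}, the expression in braces is jointly concave in $\bfp$ and $(m_i)$, and partial maximisation preserves concavity.

For each type $\bfk$, choose a permutation-invariant $\mu_\bfk\in\cS_n$ with $\mu_\bfk(T_\bfk)=h(\Pi_\bfk)$. Let $\mu\in\cS_n$ be the uniform mixture of these distributions. By \eqref{eq:type_size} and \eqref{eq:general_types}, every $\bfi\in T_\bfk$ satisfies
\begin{equation*}
\mu(\bfi) \geq \frac{h(\Pi_\bfk)}{(n+1)^N|T_\bfk|} \geq (n+1)^{-N-C}e^{-n(\cE+H)(\bfk/n)}.
\end{equation*}
Under $\bfp^{\otimes n}$, the random vector $\bfk/n$ has mean $\bfp$. Jensen's inequality thus yields
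\begin{align*}
D(\bfp^{\otimes n}\Vert\mu) &\leq -nH(\bfp)+n\,\mathbb{E}\big[(\cE+H)(\bfk/n)\big]+(N+C)\log(n+1)\\
&\leq n\cE(\bfp)+(N+C)\log(n+1).
\end{align*}
Enlarging $C$ completes the proof.
\end{proof}

Proposition~\ref{prop:reduction} also shows that $E_R^\infty$ is additive on this class of states. The tensor product of two real twirling families is again such a family, and the second relation in \eqref{eq:gyz_real} gives $\cE(\bfp\otimes\bfp')\geq\cE(\bfp)+\cE(\bfp')$. The opposite inequality is the subadditivity of $E_R^\infty$.

\subsection{Main estimate}

From now on, $\mfH=\C^d\otimes\C^d$. There are two obvious separable inputs for $M\otimes M$. The parties can treat the copies independently, which gives $h(M)^2$. Alternatively, each party can maximally entangle its two copies, which gives $\Tr M^2/d^2$; see \cite{VW,ZCH}. Our main estimate says that, under orthogonal symmetry, one of these two inputs is always optimal.

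\begin{proposition}
\label{prop:main}
Let $d\geq2$ and let $M=x\one+yF+z\hF$ be nonnegative, with $x,y,z\in\R$. Then
\begin{equation}
\label{eq:main}
g(M)^2 = \max\Big\{h(M)^2,\ \frac{\Tr M^2}{d^2}\Big\}.
\end{equation}
\end{proposition}

Only the upper bound needs a proof. We first compute the quantities involved. The eigenvalues of $M$ on the three subspaces \eqref{eq:oo_family} are $x-y$, $x+y$ and $x+y+dz$, so that
\begin{equation}
\label{eq:positivity}
|y|\leq x \qquad\text{and}\qquad -dz\leq x+y.
\end{equation}
On a product unit vector $\varphi\otimes\psi$, the expectations of $F$ and $\hF$ are $|\langle\varphi,\psi\rangle|^2$ and $|\langle\overline\varphi,\psi\rangle|^2$. This pair lies in $[0,1]^2$, and all four corners are attained with $\varphi,\psi\in\{e_1,e_2,(e_1\pm ie_2)/\sqrt2\}$. Consequently,
\begin{equation}
\label{eq:h}
h(M) = x+\max(y,0)+\max(z,0).
\end{equation}

Let $a,b\geq0$ be $d\times d$ matrices of Hilbert--Schmidt norm one, and let $K=a\otimes b$. By Lemma~\ref{lemma:polar}, we have to bound $Q\coloneqq\Tr(MKMK)$. Define
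\begin{gather*}
s\coloneqq\Tr(ab),\qquad q\coloneqq\Vert ab\Vert_\HS^2,\qquad \hat s\coloneqq\Tr(ab^T),\qquad \hat q\coloneqq\Vert ab^T\Vert_\HS^2,\\
w\coloneqq\langle\Omega,KFK\Omega\rangle=\Tr(aba^Tb^T),\qquad \delta\coloneqq q-s^2/d.
\end{gather*}
The first four numbers lie in $[0,1]$, and $w$ is real. We use the identities $\Tr(F(X\otimes Y))=\Tr(XY)$, $\langle\Omega,(X\otimes Y)\Omega\rangle=\Tr(XY^T)$ and $FKF=b\otimes a$ to find
\begin{equation}
\label{eq:Q}
Q = x^2+y^2s^2+z^2\hat s^2+2xy\,q+2xz\,\hat q+2yz\,w.
\end{equation}
The choice $a=b=\one/\sqrt d$ gives
\begin{equation}
\label{eq:Q0}
Q_0 \coloneqq \frac{\Tr M^2}{d^2} = x^2+y^2+z^2+\frac2d(xy+xz+yz).
\end{equation}
The following lemma contains all the constraints that we need.

\begin{lemma}
\label{lemma:constraints}
We have
\begin{gather}
\label{eq:c1}
\delta\geq0,\qquad \hat s^2\leq d\hat q,\\
\label{eq:c2}
0\leq q-w\leq\min(1,2\delta),\\
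\label{eq:c3}
0\leq\hat q-w\leq1-s^2.
\end{gather}
\end{lemma}

\begin{proof}
Both inequalities in \eqref{eq:c1} are instances of $|\Tr X|^2\leq d\Vert X\Vert_\HS^2$. Let $A=ab$ and $B=ab^T$. Since $a$ and $b$ are self-adjoint,
\begin{equation*}
\Tr(A\overline A)=\Tr(aba^Tb^T)=w, \qquad \Tr(B\overline B)=\Tr(b^Ta^Tba)=\overline w=w.
\end{equation*}
It follows that
\begin{equation*}
\Vert A-A^T\Vert_\HS^2=2(q-w), \qquad \Vert B-B^T\Vert_\HS^2=2(\hat q-w).
\end{equation*}
This proves the lower bounds in \eqref{eq:c2} and \eqref{eq:c3}. Lemma~\ref{lemma:antisymmetric} with $(X,Y)=(a,b)$ gives $\hat q-w\leq1-s^2$, and with $(X,Y)=(a,b^T)$ it gives $q-w\leq1$. Finally, $A_0=A-(s/d)\one$ satisfies $\Vert A_0\Vert_\HS^2=\delta$ and $A_0-A_0^T=A-A^T$. Hence $2(q-w)\leq4\delta$.
\end{proof}

We treat the two signs of $y$ separately. When $y\geq0$, independent inputs are optimal. When $y<0$, the operator $M$ rewards antisymmetry and the two inputs compete. In the decisive ranges we then bound $Q$ by $(1-s^2)h(M)^2+s^2Q_0$.

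\subsection{Proof of Proposition~\ref{prop:main} in the case $y\geq0$}

If $z\geq0$, then all coefficients in \eqref{eq:Q} are nonnegative. Since $w\leq q\leq1$, we get $Q\leq(x+y+z)^2=h(M)^2$.

Suppose that $z=-\zeta<0$. By \eqref{eq:positivity}, $d\zeta\leq2x$, and in particular $\zeta\leq x$. We rearrange \eqref{eq:Q} as
\begin{equation*}
Q = x^2+y^2s^2+\zeta\big(\zeta\hat s^2-2x\hat q\big)+2y\big[(x-\zeta)q+\zeta(q-w)\big].
\end{equation*}
The third term is nonpositive by \eqref{eq:c1}. The square bracket is at most $x$ by \eqref{eq:c2}. Therefore $Q\leq(x+y)^2=h(M)^2$. \qed

\subsection{Proof of Proposition~\ref{prop:main} in the case $y<0$}

By \eqref{eq:positivity} and homogeneity, we may assume that $x=1$ and $y=-t$ with $0<t\leq1$. Set $\gamma\coloneqq t^2-2t/d$, so that
\begin{equation}
\label{eq:gamma}
t^2s^2-2tq = \gamma s^2-2t\delta.
\end{equation}

Assume first that $z\geq0$. Then $h(M)=1+z$, and \eqref{eq:Q0} reads
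\begin{equation*}
Q_0=(1+z)^2+\Delta(z), \qquad \Delta(z)\coloneqq\gamma-2z+\frac{2z(1-t)}{d}.
\end{equation*}
Using $\hat s\leq1$ in \eqref{eq:Q}, we obtain
\begin{equation*}
Q\leq(1+z)^2+R(z), \qquad R(z)\coloneqq\gamma s^2-2t\delta-2z(1-\hat q+tw).
\end{equation*}
By \eqref{eq:c3} and $w\leq q$,
\begin{equation*}
1-\hat q+tw = 1-(\hat q-w)-(1-t)w \geq s^2-(1-t)\Big(\frac{s^2}{d}+\delta\Big).
\end{equation*}
Hence
\begin{equation}
\label{eq:R}
R(z) \leq s^2\Delta(z)-2\delta\big(t-z(1-t)\big) \leq s^2\Delta(z) \qquad\text{for } 0\leq z\leq t.
\end{equation}
In this range, we conclude that $Q\leq(1-s^2)h(M)^2+s^2Q_0$.

For $z>t$, we use that $R$ is nonincreasing. Indeed, \eqref{eq:c3} gives $\hat q-tw=t(\hat q-w)+(1-t)\hat q\leq1$. By \eqref{eq:R},
\begin{equation*}
R(z)\leq R(t)\leq s^2\Delta(t)=s^2\Big(t^2-2t-\frac{2t^2}{d}\Big)\leq0,
\end{equation*}
and thus $Q\leq h(M)^2$.

Assume now that $z=-\zeta<0$. Then $h(M)=1$, and $d\zeta\leq1-t$ by \eqref{eq:positivity}. The number $\kappa\coloneqq2\zeta(1-t)-d\zeta^2$ therefore lies in $[0,1/d]$, and \eqref{eq:Q0} reads $Q_0=1+\gamma-\kappa/d$. Inserting \eqref{eq:gamma}, $\hat s^2\leq d\hat q$ and $w\leq\hat q$ into \eqref{eq:Q}, we find
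\begin{equation*}
Q = 1+\gamma s^2-2t\delta+\zeta^2\hat s^2-2\zeta\hat q+2t\zeta w \leq 1+\gamma s^2-2t\delta-\kappa\hat q.
\end{equation*}
If $\gamma\leq0$, this is at most $1=h(M)^2$. If $\gamma>0$, then $t>2/d$ and so $\kappa\leq2t$. By \eqref{eq:c2} and \eqref{eq:c3}, we have $\hat q\geq w\geq q-2\delta=s^2/d-\delta$. Consequently,
\begin{equation*}
Q \leq 1+s^2\Big(\gamma-\frac\kappa d\Big)-(2t-\kappa)\delta \leq (1-s^2)h(M)^2+s^2Q_0.
\end{equation*}
This proves \eqref{eq:main} in all cases. \qed

\section{Conclusion of the proofs of Theorems~\ref{th:werner} and~\ref{th:orthogonal}}

\begin{proof}[Proof of Theorem~\ref{th:werner}]
We use the family $(P_-,P_+)$ and write $\cE(p)$ for $\cE(\bfp)$ with $\bfp=(p,1-p)$. By Proposition~\ref{prop:reduction}, all assertions except the last follow once we show that $\cE=E_d$.

Let $u=\Tr P_-/d^2=(d-1)/(2d)$ and $M=m_-P_-+m_+P_+$. By Proposition~\ref{prop:main} and \eqref{eq:h}, the condition $g(M)\leq1$ is equivalent to
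\begin{equation}
\label{eq:feasible}
m_+\leq1,\qquad \frac{m_-+m_+}{2}\leq1,\qquad um_-^2+(1-u)m_+^2\leq1.
\end{equation}
By homogeneity, $\cE(p)$ is the supremum of $p\log m_-+(1-p)\log m_+$ over positive pairs satisfying \eqref{eq:feasible}. In particular, $\cE$ is convex. The three constraints, combined with \eqref{eq:gibbs} for the last two, give
\begin{equation}
\label{eq:upper}
\cE(0)\leq0,\qquad \cE(p)\leq D(p\Vert1/2),\qquad \cE(p)\leq\tfrac12D(p\Vert u).
\end{equation}
A direct computation shows that $u<1/2<p_1<p_2<1$ and
\begin{equation}
\label{eq:corner}
\big(2p_1,\,2(1-p_1)\big) = \Big(\frac{d+2}{d},\frac{d-2}{d}\Big) = \bigg(\sqrt{\frac{p_2}{u}},\sqrt{\frac{1-p_2}{1-u}}\bigg).
\end{equation}
Hence the branches of \eqref{eq:formula} agree at their common endpoints. By \eqref{eq:upper}, $\cE\leq E_d$ on $\{0\}\cup[1/2,p_1]\cup[p_2,1]$. On the two remaining intervals $E_d$ is affine, so convexity gives $\cE\leq E_d$ everywhere.

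For the opposite inequality, we choose
\begin{equation}
\label{eq:optimisers}
(m_-,m_+) =
\begin{cases}
(1,1) & \text{if } 0\leq p\leq1/2,\\
\big(2p,\,2(1-p)\big) & \text{if } 1/2\leq p\leq p_1,\\
\big(2p_1,\,2(1-p_1)\big) & \text{if } p_1\leq p\leq p_2,\\
\big(\sqrt{p/u},\,\sqrt{(1-p)/(1-u)}\big) & \text{if } p_2\leq p<1.
\end{cases}
\end{equation}
In each case, $p\log m_-+(1-p)\log m_+=E_d(p)$ and $m_+\leq1$. We check the other two constraints in \eqref{eq:feasible}.

The first three choices have the form $(1+t,1-t)$ with $0\leq t\leq2/d$. For these, the second constraint is an equality and the third reads $1+t^2-2t/d\leq1$, which is true. For the last choice, the third constraint is an equality. Moreover, $p\mapsto\sqrt{p/u}+\sqrt{(1-p)/(1-u)}$ is concave and equals $2$ at $p=u$ and, by \eqref{eq:corner}, at $p=p_2$. It is therefore at most $2$ on $[p_2,1]$, which is the second constraint. This proves $\cE(p)\geq E_d(p)$ for $p<1$. The same admissible pairs give $\cE(1)\geq\sup_{p_2\leq p<1}\log\sqrt{p/u}=E_d(1)$.

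Finally, let $p_1<p<1$, and suppose that $D(\bfp^{\otimes n}\Vert\mu)=nE_d(p)$ for some $\mu\in\cS_n$. With the choice \eqref{eq:optimisers}, we have $g(M)=1$ and both inequalities in \eqref{eq:lower_chain} are equalities. Thus $\sum\mu f=1$ and $\mu f=\bfp^{\otimes n}$, that is,
\begin{equation*}
\mu=\nu^{\otimes n}, \qquad \nu=(\nu_-,\nu_+)=\Big(\frac{p}{m_-},\frac{1-p}{m_+}\Big).
\end{equation*}
It follows that $\nu$ has total mass one and, being a marginal of $\mu$, belongs to $\cS_1$. If $p\leq p_2$, then $\nu_-=p/(2p_1)>1/2=h(P_-)$, which is impossible. If $p>p_2$, then $\nu$ has mass $\sqrt{pu}+\sqrt{(1-p)(1-u)}<1$, which is also impossible. By \eqref{eq:classical}, we conclude that $E_R(\rho_p^{\otimes n})>nE_d(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orthogonal}]
The orthogonally invariant states are the states $\rho_\bfp$ of the family \eqref{eq:oo_family}. Define
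\begin{equation*}
J_1(\bfp)\coloneqq E_R(\rho_\bfp)=\min_{\mu\in\cS_1}D(\bfp\Vert\mu), \qquad J_2(\bfp)\coloneqq\tfrac12I(\rho_\bfp)=\tfrac12D(\bfp\Vert\bfu).
\end{equation*}
These functions are bounded, convex and lower semicontinuous. For $M=\sum_ie^{\lambda_i}P_i$, the variational principle \eqref{eq:gibbs} gives
\begin{equation*}
J_1^*(\lambda)=\log h(M), \qquad J_2^*(\lambda)=\frac12\log\frac{\Tr M^2}{d^2}.
\end{equation*}
Let $J_0(\bfp)$ be the right-hand side of \eqref{eq:envelope} for $\rho=\rho_\bfp$. It is convex because $J_1$ and $J_2$ are. By compactness, the minimum defining it is attained and $J_0$ is lower semicontinuous. Directly from the definition of $J_0$, and then by Proposition~\ref{prop:main},
\begin{equation*}
J_0^*(\lambda)=\max\{J_1^*(\lambda),J_2^*(\lambda)\}=\log g(M).
\end{equation*}
Hence $J_0=\cE$ by \eqref{eq:fenchel}, and \eqref{eq:envelope} follows from Proposition~\ref{prop:reduction}.
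\end{proof}

\appendix

\section{Proof of elementary results}
\label{appendix}

\begin{proof}[Proof of Lemma~\ref{lemma:pairs}]
We may assume that $D(\pi\Vert\mu)<\infty$, and we use the conventions $0\log0=0$ and $0^0=1$. Set $x_{ij}=n\pi(i,j)/2$, $\ell_{ij}=\lfloor x_{ij}\rfloor$ and $\ell=\sum_{i,j}\ell_{ij}$. Then $0\leq n/2-\ell\leq N^2$.

Consider a sequence of $\ell$ pairs in which each pair $(i,j)$ occurs $\ell_{ij}$ times. It contains the letter $i$ exactly $\sum_j(\ell_{ij}+\ell_{ji})\leq k_i$ times. It can therefore be completed to a word of $T_\bfk$ by appending $n-2\ell\leq2N^2$ letters. Counting these sequences with \eqref{eq:type_size} on the alphabet $[N]^2$, we see that the probability in question is at least
\begin{equation*}
\big(\min_iu_i\big)^{2N^2}(n+1)^{-N^2}\exp\Big(\ell\log\ell-\sum_{i,j}\ell_{ij}\log\ell_{ij}\Big)\prod_{i,j}\mu(i,j)^{\ell_{ij}}.
\end{equation*}
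The function $t\mapsto t\log t$ is at least $-1$, is increasing on $[1,\infty)$, and has derivative at most $1+\log n$ on $(0,n/2]$. Hence
\begin{equation*}
\ell_{ij}\log\ell_{ij}\leq x_{ij}\log x_{ij}+1, \qquad \ell\log\ell\geq\frac n2\log\frac n2-N^2(1+\log n).
\end{equation*}
We also have $\mu(i,j)^{\ell_{ij}}\geq\mu(i,j)^{x_{ij}}$. The claim now follows from the identity
\begin{equation*}
\frac n2\log\frac n2-\sum_{i,j}x_{ij}\log\frac{x_{ij}}{\mu(i,j)} = -\frac n2D(\pi\Vert\mu). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:antisymmetric}]
Neither side changes when a multiple of $X$ is added to $Y$, so we may assume that $\Tr(X^*Y)=0$. Write a singular value decomposition $XY^T=\sum_j\lambda_j\varphi_j\psi_j^T$, with unit vectors $\varphi_j,\psi_j$ and $\lambda_j\geq0$. For each $j$,
\begin{equation*}
\Vert\varphi_j\psi_j^T-\psi_j\varphi_j^T\Vert_\HS^2 = 2-2|\langle\varphi_j,\psi_j\rangle|^2 \leq 2.
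\end{equation*}
The triangle inequality and H\"older's inequality for the trace norm then give
\begin{equation*}
\Vert XY^T-YX^T\Vert_\HS \leq \sqrt2\sum_j\lambda_j \leq \sqrt2\,\Vert X\Vert_\HS\Vert Y\Vert_\HS. \qedhere
\end{equation*}
\end{proof}

\end{document}
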